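# Short Proofs of Local Identification in Nonparametric and Semiparametric Models

Claude

*Autonomous unpublished manuscript*

Chen, Chernozhukov, Lee, and Newey (2014) showed that a nonlinear moment restriction identifies its parameter wherever the linear term dominates a bound on curvature. We prove this theorem and its semiparametric forms at full strength by examining a hypothetical second solution. The basic nonparametric theorem takes one sentence. Its original proof was already very short, so the gain there is slight. The semiparametric theorems follow from a single identity, used once with a projection and once without, and need no auxiliary lemmas. We also shorten the two longest arguments of that paper, both for a consumption-based asset pricing model. In particular, we obtain existence and uniqueness of the positive solution without the Krein–Rutman theorem, adjoints, or Fredholm theory.

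**JEL Classification:** C12, C13, C23

**Keywords:** Local Identification, Rank Condition, Semiparametric Models, Positive Eigenfunctions.

## 1 Introduction

An econometric model often specifies its parameter $\alpha_0$ as a solution of $m(\alpha)=0$, where for instance

$$
m(\alpha)=\mathrm E[\rho(Y,X,\alpha)\mid W].
$$

When $\alpha$ is a finite vector, an injective derivative $m'$ rules out other solutions nearby, as in Fisher (1966) and Rothenberg (1971). When $\alpha$ is a function this can fail, because $m'$ may shrink some directions so much that the nonlinear part of $m$ cancels it. Chen, Chernozhukov, Lee, and Newey (2014, henceforth CCLN) found a restriction on $\alpha-\alpha_0$ that prevents the cancellation. This is their Theorem 2, which we regard as their main result. Their Theorems 7 and 8 are its semiparametric forms. (Numbering follows their April 2013 version.)

This paper seeks the shortest complete route to these results. CCLN start from an arbitrary $\alpha$ and show that the linearization error is smaller than the linear term. We start from a solution of $m(\alpha)=0$ and read off what it must satisfy.

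For CCLN Theorem 2 alone, this removes a quotient and an appeal to an earlier proof, and leaves one substitution into the hypothesis. It is the contrapositive of their argument, and we do not claim it as a substantially simpler or different proof. We see no room for one. The real savings come in the semiparametric theorems, where two lemmas and two separate proofs are replaced by three displayed lines, with an explicit constant.

We then treat the asset pricing example, where CCLN's proofs are longest. Their Theorem 12(a) becomes one application of completeness, with no case distinction. Their Theorem 13 follows from a comparison of two solutions and a geometric series. No result of CCLN is used in any proof. Beyond elementary integration and Hilbert space theory, we cite two facts:

1. A bounded linear bijection between Banach spaces has a bounded inverse. This is used only in Corollary 2(a).
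2. An integral operator between $L^2$ spaces with a square integrable kernel is compact.

The ideas have a history. Projecting out a nuisance direction goes back to Frisch and Waugh (1933), and is used by Chamberlain (1992) and by CCLN themselves. Escanciano (2019) relates the CCLN conditions to Fisher information. The eigenfunction theorem is a version of Jentzsch (1912); see Krein and Rutman (1950) and Schaefer (1974, Theorem V.6.6). Christensen (2015) derives more general identification results from that spectral theory, and Escanciano, Hoderlein, Lewbel, Linton, and Srisuma (2021) study a related Euler equation.

Our existence proof adapts the classical argument of normalizing a diverging resolvent series (Bonsall, 1958; Karlin, 1959). It combines this with domination by a fixed function, as in Krasnosel'skii (1964), and geometric symmetrization, as in Schwenk (1986). Our uniqueness proof adapts the sliding method with a maximum principle on small sets, due to Berestycki and Nirenberg (1991); see Coville (2007) for sliding in nonlocal equations. We claim only the way these devices are assembled here.

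Section 2 covers nonparametric models, Section 3 semiparametric models, and Section 4 asset pricing. Section 5 concludes. Proofs are collected in the Appendix.

## 2 Nonparametric Models

### 2.1 The Setting

Let $\mathcal A$ and $\mathcal B$ be Banach spaces, let $m:\mathcal A\to\mathcal B$ satisfy $m(\alpha_0)=0$, and let $m':\mathcal A\to\mathcal B$ be bounded and linear. We omit subscripts on norms.

**Definition:** *$\alpha_0$ is locally identified on $\mathcal N$ if $\mathcal N$ contains no solution of $m(\alpha)=0$ other than $\alpha_0$.*

The following curvature bound is CCLN Assumption 2.

**Assumption 1:** *For some $L\ge0$, $r\ge1$, and set $\mathcal N''$,*

$$
\|m(\alpha)-m(\alpha_0)-m'(\alpha-\alpha_0)\|\le L\|\alpha-\alpha_0\|^r,\qquad \alpha\in\mathcal N''.
$$

### 2.2 Local Identification via the Linear Term

**Theorem 1 (CCLN Theorem 2):** *Under Assumption 1, $\alpha_0$ is locally identified on $\mathcal N''\cap\mathcal N'''$, where*

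$$
\mathcal N'''=\{\alpha:\|m'(\alpha-\alpha_0)\|>L\|\alpha-\alpha_0\|^r\}.
$$

The other general nonparametric identification results of CCLN follow quickly.

**Corollary 2 (CCLN Theorems 1 and 4 and Corollary 5):**

*(a) Suppose $m'$ is the Fréchet derivative of $m$ at $\alpha_0$, is onto, and satisfies $m'(\alpha-\alpha_0)\ne0$ for every $\alpha\neq\alpha_0$ in an open ball around $\alpha_0$. Then $\alpha_0$ is locally identified on a possibly smaller open ball around $\alpha_0$.*

*(b) Suppose Assumption 1 holds and $\mathcal A$ is a Hilbert space with orthonormal basis $\{\phi_j\}$. Put $b_j=\langle\alpha-\alpha_0,\phi_j\rangle$, and suppose that for some $\mu_j>0$,*

$$
\|m'(\alpha-\alpha_0)\|^2\ge\sum_j\mu_j^2b_j^2,\qquad\alpha\in\mathcal N'.
$$

*Then $\alpha_0$ is locally identified on the part of $\mathcal N'\cap\mathcal N''$ where $\sum_j\mu_j^2b_j^2>L^2(\sum_jb_j^2)^r$. If $L>0$ and $r>1$, it is also locally identified on the part where*

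$$
\sum_j\mu_j^{-2/(r-1)}b_j^2<L^{-2/(r-1)}.
$$

For compact $m'$ with positive singular values $\mu_j$, one may take $\mathcal N'=\mathcal A$. Otherwise the restriction to $\mathcal N'$ is needed, although CCLN leave it implicit.

### 2.3 Discussion of the Proof

Although the proof of Theorem 1 is brief, it discards no information.

**Proposition 3:** *Fix $\alpha_0$, $m'$, $L$, and $r$.*

*(a) For each $\alpha_1\ne\alpha_0$ outside $\mathcal N'''$, some $m$ has Fréchet derivative $m'$ at $\alpha_0$, satisfies Assumption 1 on all of $\mathcal A$, and vanishes at both $\alpha_0$ and $\alpha_1$.*

*(b) If $\inf_{\|h\|=1}\|m'h\|=0$, some $m$ with $m(\alpha_0)=0$ has Fréchet derivative $m'$ at $\alpha_0$ and has zeros accumulating at $\alpha_0$.*

By (a), the set $\mathcal N'''$ cannot be enlarged. By (b), Corollary 2(a) implies the bounded inverse theorem. Every proof of that corollary must therefore cite that theorem, as CCLN and we do, or reprove it.

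## 3 Semiparametric Models

Now let $\alpha=(\beta,g)$, with $\beta\in\mathbb R^p$ and $g$ in a Banach space $\mathcal G$. Let $m(\beta,g)=\mathrm E[\rho(Y,X,\beta,g)\mid W]$ take values in the Hilbert space $\mathcal B$ of square integrable vector functions of $W$. Write

$$
m'(\alpha-\alpha_0)=m'_\beta(\beta-\beta_0)+m'_g(g-g_0),
$$

where $m'_\beta=\partial m(\beta_0,g_0)/\partial\beta$ and $m'_g$ is the Gâteaux derivative in $g$.

Given a set $\mathcal N'_g$, let $\overline{\mathcal M}$ be the closed linear span of $\{m'_g(g-g_0):g\in\mathcal N'_g\}$, and let $Q$ be the orthogonal projection onto $\overline{\mathcal M}^{\perp}$. Define the symmetric $p\times p$ matrix $\Pi$ by

$$
b^T\Pi b=\|Qm'_\beta b\|^2 .
$$

The next two conditions are CCLN Assumptions 4 and 5.

**Assumption 2:** *$m'$ is linear and bounded, and $\Pi$ is nonsingular.*

**Assumption 3:** *To each $\varepsilon>0$ there correspond a neighborhood $B$ of $\beta_0$ and a set $\mathcal N_g^\beta$ with the following property. For $g\in\mathcal N_g^\beta$, the function $\beta\mapsto m(\beta,g)(W)$ is almost surely continuously differentiable on $B$, and*

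$$
\sup_{g\in\mathcal N_g^\beta}\mathrm E\Big[\sup_{\beta\in B}\big|\partial m(\beta,g)(W)/\partial\beta-m'_\beta(W)\big|^2\Big]<\varepsilon^2 .
$$

We take $B$ convex. The mean value expansion in CCLN also requires this, and shrinking $B$ to a ball achieves it.

Let $\kappa^2$ be the smallest eigenvalue of $\Pi$, with $\kappa>0$, and let $C$ be the operator norm of $m'_\beta$. Set

$$
\varepsilon=\frac{\kappa}{1+\kappa+C},\qquad V(g)=m(\beta_0,g)-m'_g(g-g_0).
$$

Thus $V(g)$ is the part of the model that is nonlinear in $g$.

**Theorem 4 (CCLN Theorems 7 and 8):** *Let Assumptions 2 and 3 hold, with $B$ and $\mathcal N_g^\beta$ corresponding to this $\varepsilon$. Every solution of $m(\beta,g)=0$ in $\mathcal N=B\times(\mathcal N'_g\cap\mathcal N_g^\beta)$ satisfies*

$$
(\kappa-\varepsilon)|\beta-\beta_0|\le\|V(g)\|,\qquad
\varepsilon\|m'_g(g-g_0)\|\le\|V(g)\|. \tag{3.1}
$$

*In particular:*

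*(a) If $m(\beta_0,g)$ is linear in $g$, so that $V=0$, every solution in $\mathcal N$ has $\beta=\beta_0$. If also $m'_g(g-g_0)\ne0$ for all $g\ne g_0$ in $\mathcal N'_g\cap\mathcal N_g^\beta$, then $\alpha_0$ is locally identified on $\mathcal N$.*

*(b) If $\|V(g)\|\le L\|g-g_0\|^r$ on a set $\mathcal N''_g$, then $\alpha_0$ is locally identified on $B\times(\mathcal N'_g\cap\mathcal N_g^\beta\cap\mathcal N''_g\cap\mathcal N'''_g)$, where*

$$
\mathcal N'''_g=\{g:\|m'_g(g-g_0)\|>\varepsilon^{-1}L\|g-g_0\|^r\}.
$$

Inequality (3.1) also covers cases where $\beta_0$ is not identified. It bounds the distance from $\beta_0$ to a competing solution by the nonlinearity in $g$ at that solution.

## 4 Semiparametric CCAPM

Let $c_t>0$ be consumption growth, $R_{t+1}$ a vector of gross returns, $e$ a vector of ones, and $W_t=(Z_t^T,c_t)^T$ the instruments. The data are strictly stationary. With $\beta=(\delta,\gamma)^T$ and $\delta_0>0$, the model is

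$$
m(\beta,g)=\mathrm E[\delta R_{t+1}c_{t+1}^{-\gamma}g(c_{t+1})\mid W_t]-g(c_t)e .
$$

It is linear in $g$, so Theorem 4(a) directs attention to two questions: whether $\Pi$ is nonsingular, and whether $g_0$ is determined up to scale.

Put $A_t=\delta_0R_{t+1}c_{t+1}^{-\gamma_0}$ and $\ell_b(c)=b_1/\delta_0-b_2\ln c$. The derivatives are

$$
m'_\beta b=\mathrm E[A_tg_0(c_{t+1})\ell_b(c_{t+1})\mid W_t],\qquad
m'_gh=\mathrm E[A_th(c_{t+1})\mid W_t]-h(c_t)e .
$$

Let $H=\{h:\mathrm E[h(c_t)^2]<\infty\}$. We maintain that $g_0\in\mathcal G\subseteq H$, that both derivatives take values in $\mathcal B$, and that $\mathrm E[|A_t|^2(1+\ln^2c_{t+1})]<\infty$. These conditions follow from CCLN Assumption 6 whenever their $\Pi$ is defined, that is, whenever $m'_g$ maps $\mathcal G$ into $\mathcal B$.

Fix a component $A_{tj}$ of $A_t$, and let $\tilde W_t=(w(Z_t),c_t)$ for a measurable function $w$.

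**Theorem 5 (CCLN Theorem 12(a)):** *Suppose that $g_0(c_t)\ne0$ almost surely and that:*

*(i) $(c_{t+1},\tilde W_t)$ has a density $f_{c,\tilde W}$, with marginals $f_c$ and $f_{\tilde W}$, and*

$$
\mathrm E\left[A_{tj}^2\frac{f_{c,\tilde W}(c_{t+1},\tilde W_t)}{f_c(c_{t+1})f_{\tilde W}(\tilde W_t)}\right]<\infty;
$$

*(ii) if $A_{tj}k(c_{t+1},c_t)$ is integrable and has conditional mean zero given $\tilde W_t$, then $k(c_{t+1},c_t)=0$ almost surely;*

*(iii) if $a_1(c_{t+1})+a_2(c_t)=0$ almost surely, then $a_1(c_{t+1})$ is almost surely constant.*

*Then $\Pi$ is nonsingular.*

CCLN impose (iii) on every event $\{c_t\in\mathcal C\}$ of positive probability. We need it only on the whole space.

For the second question, let $f(s,c)$ be the density of $(c_{t+1},c_t)$ and $f(c)$ that of $c_t$. Conditioning the $j$th pricing equation on $c_t$ gives

$$
\delta\int K(c,s)g(s)\,d\nu(s)=g(c), \tag{4.1}
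$$

where $d\nu(s)=f(s)\,ds$ and

$$
K(c,s)=\mathrm E[R_{t+1,j}\mid c_{t+1}=s,c_t=c]\;s^{-\gamma_0}\frac{f(s,c)}{f(s)f(c)} .
$$

This kernel is positive almost everywhere when the joint density and the conditional mean return are. The next result holds for any such kernel.

**Theorem 6 (CCLN Theorem 13 and Lemma A.4):** *Let $\nu$ be a nonzero $\sigma$-finite measure. Suppose $K>0$ almost everywhere and $\iint K^2\,d\nu\,d\nu<\infty$. Then (4.1) has exactly one solution $(\delta_0,g_0)$ with $\delta_0>0$, $g_0\ge0$, and $\int g_0^2\,d\nu=1$. Moreover, $g_0>0$ almost everywhere, and every solution in $L^2(\nu)$ with $\delta=\delta_0$ is a multiple of $g_0$.*

An identification analysis presumes that the model has a solution. It therefore needs only the uniqueness half of the proof, which rests on the Cauchy–Schwarz inequality and dominated convergence and makes no use of compactness.

## 5 Conclusion

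The basic identification theorem of CCLN is their curvature bound evaluated at a solution, and its identification set is exact. Examining a solution in the same way proves the semiparametric theorems without preliminary lemmas. In the asset pricing model, forming the ratio of a candidate function to $g_0$ shortens both the rank argument and the uniqueness argument.

# Appendix

## A Proofs for Section 2

### A.1 Proof of Theorem 1

If $\alpha\in\mathcal N''$ and $m(\alpha)=0$, Assumption 1 reads $\|m'(\alpha-\alpha_0)\|\le L\|\alpha-\alpha_0\|^r$, so $\alpha\notin\mathcal N'''$. *Q.E.D.*

### A.2 Proof of Corollary 2

(a) By scaling, $m'$ is injective. The bounded inverse theorem then gives $\eta>0$ with $\|m'h\|\ge\eta\|h\|$ for all $h$. Differentiability gives Assumption 1 on a ball, with $r=1$ and $L=\eta/2$. For these values $\mathcal N'''=\mathcal A\setminus\{\alpha_0\}$, and Theorem 1 applies.

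(b) Let $\alpha\ne\alpha_0$ be a solution in $\mathcal N'\cap\mathcal N''$, and put $s=\sum_jb_j^2>0$. Theorem 1 gives $\sum_j\mu_j^2b_j^2\le L^2s^r$, which proves the first claim. For the second, put $q=1/(r-1)$. Jensen's inequality for $x\mapsto x^{-q}$, with weights $b_j^2/s$, gives

$$
\sum_j\mu_j^{-2q}b_j^2\ge s\Big(\sum_j\mu_j^2b_j^2/s\Big)^{-q}\ge s\,(L^2s^{r-1})^{-q}=L^{-2q}.
$$

*Q.E.D.*

### A.3 Proof of Proposition 3

(a) Let $h_1=\alpha_1-\alpha_0$, so that $\|m'h_1\|\le L\|h_1\|^r$. Define

$$
m(\alpha_0+h)=m'h-\min\{\|h\|/\|h_1\|,1\}^{r+1}\,m'h_1 .
$$

This vanishes at $h=0$ and at $h=h_1$. The subtracted term is $o(\|h\|)$, and its norm is at most $(\|h\|/\|h_1\|)^rL\|h_1\|^r=L\|h\|^r$.

(b) Choose $h_n$ with $\|h_n\|=1/n$ and $\|m'h_n\|\le1/n^2$. Set $m(\alpha_0+h)=0$ when $h$ is one of the $h_n$, and $m(\alpha_0+h)=m'h$ otherwise. Then $\|m(\alpha_0+h)-m'h\|\le\|h\|^2$ for all $h$. *Q.E.D.*

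## B Proofs for Section 3

### B.1 Proof of Theorem 4

Let $(\beta,g)\in\mathcal N$ be a solution, and put $b=\beta-\beta_0$ and $z=m'_g(g-g_0)$. Integrating $\partial m/\partial\beta$ along the segment from $\beta_0$ to $\beta$, and using Assumption 3, gives $m(\beta,g)-m(\beta_0,g)=m'_\beta b+U$ with $\|U\|\le\varepsilon|b|$. Hence

$$
0=m'_\beta b+z+U+V(g). \tag{B.1}
$$

Apply $Q$, which annihilates $z$ and does not increase norms:

$$
\kappa|b|\le\|Qm'_\beta b\|\le\varepsilon|b|+\|V(g)\| .
$$

This is the first inequality in (3.1). Using it in (B.1), and noting that $\kappa-\varepsilon=\varepsilon(C+\kappa)>0$, gives the second:

$$
\|z\|\le(C+\varepsilon)|b|+\|V(g)\|\le\frac{C+\kappa}{\kappa-\varepsilon}\|V(g)\|=\varepsilon^{-1}\|V(g)\| .
$$

In case (a), (3.1) forces $b=0$ and $z=0$. In case (b), it shows that a solution with $g\in\mathcal N''_g$ has $g\notin\mathcal N'''_g$. *Q.E.D.*

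## C Proofs for Section 4

### C.1 Proof of Theorem 5

Define operators from $H$ to $L^2(\tilde W_t)$ by $Sh=\mathrm E[A_{tj}h(c_{t+1})\mid\tilde W_t]$ and $\iota h=h(c_t)$. By stationarity $\iota$ is an isometry, and the pricing equation gives $Sg_0=\iota g_0$. Relative to the marginal laws, $S$ has kernel

$$
\mathrm E[A_{tj}\mid c_{t+1},\tilde W_t]\,\frac{f_{c,\tilde W}}{f_cf_{\tilde W}} .
$$

This is square integrable by (i) and Jensen's inequality, so $S$ is compact.

The range of $S-\iota$ is closed, by the usual Riesz argument. Indeed, suppose unit vectors $h_n$ orthogonal to the null space of $S-\iota$ satisfied $(S-\iota)h_n\to0$. Along a subsequence $Sh_n$ would converge, hence so would $\iota h_n$ and $h_n$. The limit would be a unit vector both in the null space and orthogonal to it. So $S-\iota$ is bounded below on the orthogonal complement of its null space, and its range is closed.

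Now suppose $b^T\Pi b=0$, so that $m'_\beta b\in\overline{\mathcal M}$. Taking the $j$th component and conditioning on $\tilde W_t$ is a continuous operation. By closedness of the range, some $h\in H$ therefore satisfies

$$
\mathrm E[A_{tj}g_0(c_{t+1})\ell_b(c_{t+1})\mid\tilde W_t]=Sh-\iota h .
$$

Put $u=h/g_0$, so that $\iota h=u(c_t)Sg_0$. For every $n$ we obtain

$$
\mathrm E\Big[A_{tj}\,1(|u(c_t)|\le n)\,g_0(c_{t+1})\big\{\ell_b(c_{t+1})-u(c_{t+1})+u(c_t)\big\}\,\Big|\,\tilde W_t\Big]=0,
$$

where the integrand is integrable by the Cauchy–Schwarz inequality. Applying (ii) and letting $n\to\infty$ gives

$$
\ell_b(c_{t+1})-u(c_{t+1})+u(c_t)=0\quad\text{almost surely}.
$$

By (iii), $u(c_t)$ is almost surely constant, and by stationarity $u(c_{t+1})$ equals the same constant. Hence $\ell_b(c_{t+1})=0$ almost surely. Since $c_{t+1}$ has a density, $b=0$. *Q.E.D.*

### C.2 Proof of Theorem 6

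Write $Tx(c)=\int K(c,s)x(s)\,d\nu(s)$. Norms are in $L^2(\nu)$, and pointwise statements hold almost everywhere. Positivity of $K$ gives

$$
x\ge0,\ x\ne0\quad\Longrightarrow\quad Tx>0. \tag{C.1}
$$

In particular, every nonzero nonnegative solution of (4.1) is strictly positive.

**Uniqueness.** Let $g,h\in L^2(\nu)$ satisfy $g=\delta Tg>0$ and $h=\delta'Th$. Suppose that $0<\delta'\le\delta$ and that $h>0$ on a set of positive measure. We show that $h$ is a multiple of $g$.

For every $t>0$,

$$
h-tg\le\delta'T(h-tg). \tag{C.2}
$$

Let $\tau=\operatorname{ess\,sup}(h/g)\in(0,\infty]$. For $0<t<\tau$, the function $u=\max\{h-tg,0\}$ is nonzero and vanishes off $\Omega_t=\{h>tg\}$. On $\Omega_t$, (C.2) gives

$$
u(c)\le\delta'\int_{\Omega_t}K(c,s)u(s)\,d\nu(s).
$$

Apply the Cauchy–Schwarz inequality, integrate the square over $\Omega_t$, and cancel $\|u\|^2$:

$$
1\le\delta'^{\,2}\iint_{\Omega_t\times\Omega_t}K^2\,d\nu\,d\nu .
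$$

As $t\uparrow\tau$, the sets $\Omega_t$ decrease to $\Omega=\{h/g\ge\tau\}$. Dominated convergence therefore gives $\nu(\Omega)>0$, and in particular $\tau<\infty$.

The function $v=\tau g-h$ is nonnegative, vanishes on $\Omega$, and satisfies $v\ge\delta'Tv$ by (C.2). By (C.1), $v=0$. Thus $h=\tau g$, and hence $\delta'=\delta$.

Given two normalized nonnegative solutions, label them so that $\delta'\le\delta$; they then coincide. Given any nonzero solution with $\delta=\delta_0$, apply the argument to it or to its negative, with $g=g_0$.

**Existence.** Let $\omega(c)=(\int K(c,s)^2\,d\nu(s))^{1/2}$. Then $\omega>0$, $\omega\in L^2(\nu)$, and $Tx\le\|x\|\,\omega$ for all $x\in L^2(\nu)$. Define

$$
D=\{\delta>0:\ \delta Tx\le x\text{ for some }x\in L^2(\nu)\text{ with }x\ge\omega\}.
$$

Taking $x=\omega$ shows that $1/\|\omega\|\in D$.

The set $D$ is bounded. To see this, multiply $Tx\le x/\delta$ by $\omega^2/x$ and integrate:

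$$
\frac{\|\omega\|^2}{\delta}\ge\iint\omega(c)^2K(c,s)\frac{x(s)}{x(c)}\,d\nu\,d\nu\ge\iint\omega(c)\omega(s)\sqrt{K(c,s)K(s,c)}\,d\nu\,d\nu>0 .
$$

The middle step averages the integrand with the one obtained by exchanging $c$ and $s$, and applies the arithmetic–geometric mean inequality. So $\delta_0=\sup D$ is positive and finite.

For $0<\delta<\delta_0$, choose $\delta'\in D$ above $\delta$, with associated function $x$. Then $0\le T^n\omega\le(\delta')^{-n}x$, so the series $x_\delta=\sum_{n\ge0}\delta^nT^n\omega$ converges in $L^2(\nu)$. It satisfies $x_\delta\ge\omega$ and

$$
x_\delta=\omega+\delta Tx_\delta\ge\big(\|x_\delta\|^{-1}+\delta\big)Tx_\delta .
$$

Hence $\|x_\delta\|^{-1}+\delta\in D$, so $\|x_\delta\|^{-1}\le\delta_0-\delta$. The nonnegative unit vectors $g_\delta=x_\delta/\|x_\delta\|$ therefore satisfy

$$
g_\delta-\delta Tg_\delta=\omega/\|x_\delta\|\longrightarrow0\qquad\text{as }\delta\uparrow\delta_0 .
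$$

Since $T$ is compact, $Tg_\delta$ converges along some sequence $\delta\uparrow\delta_0$, and then so does $g_\delta$. Its limit $g_0$ is nonnegative, has norm one, and solves $g_0=\delta_0Tg_0$. *Q.E.D.*
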